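# The Threshold for Black String Formation in Higher Dimensional Vacuum Gravitational Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strong a gravitational wave of arbitrary profile must be in order to collapse to a black string. In six or more dimensions it suffices that the amplitude on one sphere exceed a function of the mass ratio, which we find exactly. Trapped surfaces then form, however thin or light the pulse, unless a naked singularity has formed earlier. In five dimensions the threshold for the mean square amplitude of a shell of relative width $\delta$ is $\frac12\log\frac1\delta-\frac14\log\log\frac1\delta+O(1)$. This halves Christodoulou's bound and shows that his logarithm is necessary. Both thresholds are approached by smooth solutions which disperse and leave flat space behind.

---

Extra dimensions let one study the collapse of pure gravitational radiation with much more symmetry than is possible in four. If one spatial direction is a circle, an imploding wave may be spherical in all the others, and the black object it produces is a string wrapped around the circle.

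Feinstein [1] gave an exact five-dimensional example by lifting the Roberts solution [2]. His wave has a sharp front, enters flat space, and depends on one parameter $a$, an inverse focal length. A black string forms when $a>1$. Self-similar scalar collapse is also known in higher dimensions [3], and characteristic gluing has since produced solutions which form prescribed black holes [4, 5]. These are particular solutions. We ask what replaces $a>1$ when both the profile of the wave and the region it enters are arbitrary.

In five dimensions the best general answer we know follows from Christodoulou's theorem for a spherical scalar field [6]. A thin shell of relative width $\delta$ traps light if its mass per unit width exceeds $\log(1/\delta)+O(1)$, in the normalisation (13) below. This criterion was known to be sharp up to the logarithm [7], and An and Lim [8] removed the logarithm for a flat interior. In this note we find the true threshold for a general interior, up to a bounded additive term. In all higher dimensions we find a criterion which involves no width at all, and we determine its threshold exactly.

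We work in $D=n+3$ dimensions, $n\ge2$, with the line element

$$
ds^2=e^{2\phi/\sqrt{n+1}}\left(-\Omega^2du\,dv+r^2d\omega_n^2\right)+e^{-2n\phi/\sqrt{n+1}}\,dw^2 .\tag{1}
$$

Here $d\omega_n^2$ is the unit sphere, $w$ is periodic, and $\Omega,r,\phi$ depend on $u,v$. The surfaces of constant $u,v$, which we call spheres, have topology $S^n\times S^1$ and area proportional to $r^n$. The vacuum equations say that the metric in brackets has Ricci tensor $n\,d\phi\otimes d\phi$, with $\phi$ a massless field:

$$
(r^n)_{uv}=-\tfrac{n(n-1)}4r^{n-2}\Omega^2,\qquad \phi_{uv}=-\frac n{2r}(r_u\phi_v+r_v\phi_u),\qquad(\log\Omega^2)_{uv}=-\frac{n\,r_{uv}}r-n\phi_u\phi_v,\tag{2}
$$

$$
(\Omega^{-2}r_u)_u=-r\Omega^{-2}\phi_u^2,\qquad(\Omega^{-2}r_v)_v=-r\Omega^{-2}\phi_v^2 .\tag{3}
$$

Put $N=n-1$ and $\beta=\frac n2-1$. Define the mass ratio $\mu$ and the mass $M$ by

$$
h=1-\mu=-4\Omega^{-2}r_ur_v,\qquad M=\mu r^N .
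$$

Where $r_u<0<r_v$ we also use

$$
x=-\log h,\qquad K=\frac{N\mu}h=N(e^x-1),\qquad\kappa=\frac{r_v}h,
$$

$$
\partial_t=-\frac r{r_u}\partial_u,\qquad\partial_s=\frac r{r_v}\partial_v,\qquad p=\partial_s\phi,\qquad q=\partial_t\phi .\tag{4}
$$

Thus $t$ is $-\log r$ along an ingoing ray ($v$ constant) and $s$ is $\log r$ along an outgoing one, up to additive constants. Equations (2) and (3) give

$$
\partial_tp=(\beta+K)p-\tfrac n2q,\quad\partial_tx=K-q^2,\quad\partial_t\log r_v=-K,\quad\partial_t\log\kappa=-q^2,\quad\partial_tM=-r^Nhq^2,\tag{5}
$$

$$
\partial_sq=\tfrac n2p-(\beta+K)q,\quad\partial_sx=p^2-K,\quad\partial_s\log|r_u|=K,\quad M_v=\frac{r^n\phi_v^2}\kappa=r^{n-2}hp^2r_v .\tag{6}
$$

The quantity $p$ measures how fast the circle is squeezed as one moves outwards, and we call it the *amplitude* of the ingoing wave. The solution of [1] is

$$
n=2,\qquad\Omega=1,\qquad 4r^2=(v-u)^2-a^2v^2,\qquad e^{2\phi}=\frac{(1+a)v-u}{(1-a)v-u}.
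$$

It has $p=au/[u-(1-a^2)v]$, which equals $a$ at the front $v=0$. So $p$ is a local version of the inverse focal length.

We consider maximal future developments of smooth data with a regular centre. The initial hypersurface is spacelike near the centre and spacelike or outgoing null elsewhere, and $r_u<0<r_v$ on it. By (3), $r_u<0$ everywhere. Also, if $r_v>0$ at a point, then $r_v>0$ on the outgoing ray to its past. The mass equations then give $M\ge0$ there.

Call an ingoing ray *free* if $r_v>0$ along it and $r\to0$ at its future end. There are two ways for a ray not to be free.

The first is that $r_v$ vanishes on it. By (2), $r_v<0$ immediately afterwards. The spheres there are trapped and the outgoing rays from them never reach large $r$. This is the formation of a black string in the sense of [1].

The second is that the ray leaves the development untrapped and at positive radius. This requires an earlier naked singularity at the centre, because no first singularity can occur elsewhere in the untrapped region [9]. We recall why. The system (2) is semilinear. Its solutions continue past the corner of a characteristic rectangle as long as $r^{\pm1}$, $\Omega^{\pm1}$ and the first derivatives of $r,\phi$ are bounded. In an untrapped rectangle away from $r=0$, the function $\kappa$ decreases with $u$, and so $r_v\le\kappa$ and $\partial_v\log|r_u|=N\mu\kappa/r$ are bounded. The linear equation for $\phi$ then bounds $\phi_u$ and $\phi_v$, and (5) bounds $\Omega^2=4\kappa|r_u|$ above and below.

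A criterion for collapse is therefore the same thing as a bound valid on all free rays. Before deriving these bounds, we note that the threshold of [1] does not depend on self-similarity.

**(I)** *Let $n=2$. Prescribe flat data on $v=0$ down to the centre, and smooth data on $u=u_0$, $v\ge0$. If $|p|>1$ at the front, then every ray $v=v_2$ with $v_2>0$ small contains trapped spheres.*

We may assume $p>1$ on the initial segment $0\le v\le v_2$. Suppose the ray $v_2$ stays untrapped, so that the solution exists in the strip until $r(u,0)\to0$. As long as $p\ge1$,

$$
\partial_s(K-q)=-K(K-q)+p(p-1)+K(p^2-1)
$$

gives $K\ge q$. Hence $\partial_t[r_v(p-1)]=r_v(K-q)\ge0$. So $p>1$ persists and $r\phi_v=r_vp$ has a positive lower bound. Since $\kappa$ decreases, (6) gives a positive lower bound for $M(u,v_2)$, and thus for $r(u,v_2)$.

On the other hand $\partial_sK\ge1-K^2$, so $K\ge\tanh s$, with $s$ measured from the front. Integrating the equation for $|r_u|$ gives $d\log r(u,v_2)/d\log r(u,0)\ge\frac12$. Thus $r(u,v_2)\to0$, a contradiction. This proves (I).

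We now drop all assumptions on the interior, and begin with $D\ge6$, where $\beta>0$. Let $U(x)\ge0$ be continuous for $x\ge0$ and continuously differentiable for $x>0$, with

$$
U_x>0,\qquad(\beta+K)U-KU_x\ \ge\ \frac{n^2}{16\,U_x}.\tag{7}
$$

Put $\Phi=|p|-U(x)$. Where $p\ne0$ and $M>0$, completing a square in (5) gives

$$
\partial_t\Phi\ \ge\ (\beta+K)\Phi+U_x\Big(|q|-\frac n{4U_x}\Big)^2 .\tag{8}
$$

If $M$ reaches zero on an untrapped ray, it stays zero and $q=0$. In that case $\partial_t\Phi=\beta|p|\ge\beta\Phi$. In both cases $r^\beta r_v\Phi$ is nondecreasing once it is positive.

Suppose $\Phi>0$ somewhere on a free ray $v=v_2$. Moving slightly along the ray if necessary, we have $\Phi>0$ on a segment $u=u_0$, $v_1\le v\le v_2$. On all later rays of this strip,

$$
r^{n/2}|\phi_v|=r^\beta r_v|p|\ \ge\ r^\beta r_v\Phi\ \ge\ c>0 .
$$

In particular the strip never meets the regular centre. Since $\kappa$ decreases, (6) gives

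$$
M(u,v_2)\ \ge\ \frac{c^2(v_2-v_1)}{\max\kappa(u_0,\cdot)} .
$$

This contradicts $M<r^N\to0$. Hence $|p|\le U$ on every free ray.

The best $U$ satisfies (7) with equality. To construct it, consider the planar system

$$
\dot K=(N+K)(K-z),\qquad\dot z=\frac{2z(N+K)}{\beta+K}\big(Z(K)-z\big),\qquad Z(K)=\beta-\frac{(\beta+K)^2}{N+K}.\tag{9}
$$

The function $Z$ is decreasing and $Z(0)>0$. So the only equilibria with $K,z\ge0$ and $K=z$ are the origin and the point $K=z=K_*$, where

$$
K_*=\tfrac18\Big(\sqrt{17n^2-40n+16}-3n+4\Big).\tag{10}
$$

At the latter the Jacobian has rows proportional, with positive factors, to $(1,-1)$ and $(Z',-1)$. It is therefore a saddle, and its stable direction has slope greater than one.

The stable manifold is a smooth graph $z(K)$ over all of $0<K<\infty$. Indeed, its right branch enters the region $z>K>K_*$, where both variables decrease. Followed backwards it cannot leave this region, because $\dot z<0=\dot K$ on the diagonal. Since $dz/dK=O(z)$ for large $z$ and bounded $K$, it extends to $K=\infty$. Its left branch lies in $0<z<K<K_*$, where both variables increase. Followed backwards it likewise remains there, and so tends to the origin.

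We define

$$
V_n=\frac{n\,(K+z)}{4\sqrt z\,(\beta+K)},\qquad z=z(K),\quad K=\frac{N\mu}{1-\mu}.\tag{11}
$$

Differentiating along (9) gives $\dot V_n/V_n=(\beta+K)(K-z)/(K+z)$, while $\dot x=K-z$. Therefore

$$
\partial_xV_n=\frac n{4\sqrt z},\qquad(\beta+K)V_n-K\,\partial_xV_n=\frac{n\sqrt z}4,\tag{12}
$$

which is (7) with equality. In particular $V_n$ is increasing. It is bounded, since $z>K$ for large $K$. It tends to zero with $\mu$: otherwise $K/\sqrt z$ would have a positive limit and $\partial_xV_n$ would not be integrable at $x=0$. We have proved:

**(II)** *Let $D\ge6$. On every free ray, $|p|\le V_n(\mu)$.*

In five dimensions $\beta=0$, and the width of the pulse enters. For an untrapped shell $v_1\le v\le v_2$ on an outgoing ray $u=u_0$, with radii $r_1,r_2$ and masses $M_1,M_2$, put

$$
\delta=\frac{r_2-r_1}{r_2},\qquad L=\log\frac1\delta,\qquad\mathcal A=\frac{M_2-M_1}{r_2-r_1}.\tag{13}
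$$

By (6), $\mathcal A$ is the radial mean of $hp^2$. It tends to $a^2$ at the front of the solution of [1]. The criterion of [6] is $\mathcal A>L+5-\log2+o(1)$.

**(III)** *Let $D=5$ and $L\ge15$. If the ray $v=v_2$ is free, then*

$$
\mathcal A<\tfrac12L-\tfrac14\log L+31 .\tag{14}
$$

As in [6], we use the monotonicity of $M$ and $\kappa$ and the Cauchy–Schwarz inequality. Here we apply them on each ingoing ray separately. Let $T\ge16$, $\epsilon=T^{-1/2}$ and $T_1=T-\log T$. Take an untrapped ingoing segment $[0,t]$ with $t\le T$, denote initial values by a subscript $0$, and set

$$
\Lambda=e^{-\int K}=\frac{r_v}{(r_v)_0},\qquad G=e^{-\int q^2}=\frac{h_0\Lambda}h,\qquad I=\int_0^t\Lambda|q| .
$$

We claim that at its end

$$
\Lambda\,(hp^2-1)\ \ge\ \epsilon\left(h_0p_0^2-\tfrac12T_1-30\right).\tag{15}
$$

Since $\partial_t(\Lambda p)=-\Lambda q$, we have $|p_0|\le\Lambda|p|+I$. Hence $p_0^2\le(\Lambda p)^2/(\epsilon G)+I^2/(1-\epsilon G)$, and

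$$
\Lambda(hp^2-1)\ge\epsilon\,(h_0p_0^2-E),\qquad E=\frac{h_0I^2}{1-\epsilon G}+\frac\Lambda\epsilon .
$$

It remains to show that $E\le\frac12T_1+30$.

Choose $\tau\in[0,t]$ as follows. If $\mu(t)\le\frac12$, let $\tau$ be the first time at which $M\le r(t)/2$. Otherwise let $[\tau,t]$ be the longest final interval on which $\mu\ge\frac12$. In both cases either $\tau=0$, or else $M(\tau)\ge r(t)/2$ and $\mu(\tau)\le\frac12$. With $b=\Lambda(\tau)$, it follows that $\Lambda\le b$ and $G\le2b$ at time $t$.

Put $\ell=\max(0,\,T+\log2\mu_0)$, with $\ell=0$ if $\mu_0=0$. Since $q^2/K=-\partial_t\log M$,

$$
\Big(\int_0^\tau\Lambda|q|\Big)^2\le\int_0^\tau\Lambda^2K\int_0^\tau\frac{q^2}K\ \le\ \tfrac12(1-b^2)\,\ell .
$$

The rest of $I$ is at most $2b$. In the first case $h\ge\frac12$ on $[\tau,t]$, and

$$
\Big(\int_\tau^t|q|\Big)^2\le\int_\tau^trhq^2\int_\tau^t\frac1{rh}\ \le\ M(\tau)\,\frac2{r(t)}\le1 .
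$$

In the second case $K\ge1$, so $\int_\tau^t\Lambda\le\int_\tau^t\Lambda K\le b$. Using $q^2/K=1-\partial_t\log2\mu$ and integrating by parts, we get $\int_\tau^t\Lambda q^2/K\le(1+\log2)b$. Cauchy–Schwarz again gives the bound.

Next, $h_0\ell\le T_1$, because

$$
(1-\mu_0)(T+\log2\mu_0)=T_1+\big[\log(\mu_0T)-\mu_0T\big]+\log2-\mu_0\log2\mu_0\le T_1-1+\log2+\tfrac1{2e}.
$$

Altogether $\sqrt{h_0}\,I\le\sqrt{(1-b^2)T_1/2}+2b$. This implies both

$$
h_0I^2\le\tfrac12(1-b^2)T_1+3b\sqrt T+4\qquad\text{and}\qquad h_0I^2\le\tfrac12T+4 .
$$

Since $(1-\epsilon G)^{-1}\le1+4\epsilon b$ and $\Lambda/\epsilon\le b\sqrt T$, we obtain

$$
E\le\tfrac12(1-b^2)T_1+6b\sqrt T+8\le\tfrac12T_1+\frac{18\,T}{T_1}+8\le\tfrac12T_1+30 .
$$

This proves (15).

Now choose $T>L$ with $\delta=\sqrt T\,e^{-T}$. Then $T\ge16$ and $T_1\le L-\frac12\log L$. If the ray $v_2$ is free, there is a time $u$ at which the inner ray has radius $r_2e^{-T}=\epsilon(r_2-r_1)$, with the strip still untrapped. Every ray of the shell then has $t\le T$. By (6) and (15), at that time

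$$
0<(r-M)(u,v_2)=(r-M)(u,v_1)-\int_{v_1}^{v_2}(hp^2-1)\,r_v\,dv\ \le\ \epsilon(r_2-r_1)\left(31+\tfrac12T_1-\mathcal A\right).
$$

This proves (III).

To show that (II) and (III) cannot be improved, we need strong waves which do not collapse. We prescribe the field on one ingoing ray, paste flat space to the future, and solve towards larger radius. Choosing null data first and building the spacetime around them follows [4]. Sideways characteristic problems were used in [10], in the study of the large dispersing solutions of [11]. No smallness is needed here.

Call a solution *dispersing* if it has the following properties:

- $r_u<0<r_v$ everywhere;
- on every outgoing ray $r\to\infty$ and $M$ has a finite limit;
- it is exactly flat after a finite retarded time.

All its ingoing rays are free. Below, $\sigma=\log(-u)$, and a superscript $\circ$ denotes the value on $v=0$ at the same $u$.

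**(IV)** *Let $n\ge2$, and let $q^\circ(\sigma)$ be any smooth function vanishing for $\sigma\le0$. There is a smooth dispersing solution on $v\ge\max(0,u)$ with $r=-u$ and $q=q^\circ$ on $v=0$, which is flat for $u\ge-1$. With $W=\int_0^\sigma|q^\circ|$, it satisfies*

$$
|p|\le\tfrac n2W,\qquad|q|\le|q^\circ|+\tfrac n2W,\qquad0\le K\le\max\big(K^\circ,\tfrac{n^2}4W^2\big).\tag{16}
$$

Take the flat solution $r=v-u$, $\Omega^2=4$, $\phi=0$ for $u\ge-\frac12$. On $v=0$, determine $\phi$ from $q^\circ$ and $\Omega$ from (3). The equations are invariant under $u\to-u$, so we may solve locally towards decreasing $u$ and increasing $v$. The constraints propagate, and uniqueness gives flatness for $u\ge-1$.

In any rectangle $[u,-1]\times[0,v]$ of existence, $(r^n)_{uv}<0$ gives $r_u<0<r_v$. Hence $r\ge1$, and $M\ge0$ by (5). The wave equation gives, almost everywhere,

$$
\partial_v|\phi_u|\ \le\ \frac n{2r}\big(|r_u||\phi_v|-r_v|\phi_u|\big)\ \le\ \partial_u|\phi_v| .
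$$

Integrating over the rectangle, we find that the variation of $\phi$ on its two outer sides is controlled by the data:

$$
\int|q|\,dt+\int|p|\,ds\ \le\ W .\tag{17}
$$

The equations for $p$, $q$ and $x$ in (5) and (6) now give (16). Furthermore,

$$
0\le\log|r_u|=\int K\,ds\le x^\circ+\int p^2ds\le x^\circ+\tfrac n2W^2 .
$$

So, for $u$ in any bounded interval $[u_0,-1]$, we have $1\le|r_u|\le C$ and $v+1\le r\le v+C$. By (5), also $1\le r_v\le C$. Thus $\Omega^2=4r_v|r_u|e^x$ is bounded above and below, $\phi_u$ and $\phi_v$ are bounded, and the solution is global.

For the mass, write the wave equation as

$$
\partial_u(r^{n/2}\phi_v)=-\frac{n\,r_v}{2r}\,r^{n/2}\phi_u,\qquad\partial_v(r^{n/2}\phi_u)=-\frac{n\,r_u}{2r}\,r^{n/2}\phi_v .
$$

Let $\Xi(v)$ be the maximum of $r^{n/2}|\phi_u|$ over $[u_0,-1]$. The first equation gives $r^{n/2}|\phi_v|\le C\,\Xi/(1+v)$. The second and Gronwall's inequality then bound $\Xi$. Hence $M_v=O(v^{-2})$, and $\phi=O(v^{-n/2})$, so the circle tends to a fixed length. This proves (IV).

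Any point $(u_0,v_0)$ with $u_0<-1$ and $v_0>0$ lies on an admissible initial hypersurface for this solution. Join it to the central point $(0,0)$ by a spacelike curve equal to $u+v=0$ near the centre, and continue outwards along $u=u_0$.

**(V)** *Let $D\ge6$ and $0<\mu_0<1$. The pair $(\mu_0,V_n(\mu_0))$ is a limit of values $(\mu,|p|)$ taken on the initial hypersurfaces of dispersing solutions.*

Let $(K(t),z(t))$, $t\ge0$, be the bounded solution of (9) on the stable manifold which starts at mass ratio $\mu_0$. By (12), the functions $x(t)$, $p=V_n$ and $q=\sqrt z$ solve the first two equations of (5).

Cut $q$ off smoothly between $t=T$ and $t=T+1$, and apply (IV) with $\sigma=T+1-t$. On $v=0$ the resulting $x_T,p_T$ solve the same two equations backwards from zero. They are bounded uniformly in $T$, since $\beta>0$. Because $dK/dx\ge N$, we have $|x_T-x|\le Ce^{-N(T-t)}$ on $[0,T]$. Consequently

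$$
|p_T(0)-V_n(\mu_0)|\le Ce^{-\beta T}+C\int_0^Te^{-\beta t}e^{-N(T-t)}dt\ \longrightarrow\ 0 .
$$

Taking $T$ large and then $v_0>0$ small proves (V).

It follows that $V_n\le U$ for every $U$ obeying (7). One such function is $U=ne^x/(4\sqrt\beta)$. Together with (11), it gives

$$
\frac{n\sqrt K}{2(\beta+K)}\ \le\ V_n(\mu)\ \le\ \frac n{4\sqrt\beta\,(1-\mu)},\tag{18}
$$

with equality on the left at $K=K_*$. For $D=6$ a better choice is $U^2=\frac92\sqrt\mu/(1+\sqrt\mu)$, for which

$$
U_x\big[(\beta+K)U-KU_x\big]=\frac9{16}\,\frac{1+3\sqrt\mu}{(1+\sqrt\mu)^2}\ge\frac9{16}.
$$

In that dimension $K_*=\frac14$, and so

$$
V_3(\tfrac19)=1,\qquad V_3(\mu)^2\le\frac{9\sqrt\mu}{2(1+\sqrt\mu)}<\frac94 .\tag{19}
$$

**(VI)** *Let $D=5$. There is a constant $C$ such that, for every small $\delta$, a dispersing solution has on its initial hypersurface a shell of relative width $\delta$ with $\mathcal A\ge\frac12L-\frac14\log L-C$.*

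Apply (IV) with $q^\circ=(2\sigma)^{-1/2}$ for $\sigma\ge1$. This is a slowly varying version of the constant $q$ on the past light cone of Christodoulou's self-similar singularities [12]. On $v=0$ we have $\partial_\sigma x=q^2-(e^x-1)$. Comparison with $\log(1+\frac1{2\sigma})$ gives

$$
h^\circ=1-\frac1{2\sigma}+O(\sigma^{-2}).
$$

At fixed $v$ we have $\partial_\sigma=-j\,\partial_t$, where $j=|u\,r_u|/r$. Thus

$$
\partial_\sigma\log\kappa=jq^2,\qquad\partial_\sigma(r_vp)=j\,r_vq,\qquad\partial_s\log j=K-1,\qquad j^\circ=1 .\tag{20}
$$

Here $W=O((1+\sigma)^{1/2})$. By (16), the $s$-derivatives of $x$, $q$ and $\log j$ are therefore $O((1+\sigma)^{3/2})$.

Consider a strip $0\le v\le v_2$, and let $S=\log[r(u,v_2)/r(u,0)]$. As long as $S\le e^{-\sigma/2}$, the functions $x,q,j$ differ from their values on $v=0$ by $O(e^{-\sigma/4})$, with constants independent of $v_2$. Then (20) gives $r_v\le\kappa\le C\sqrt{1+\sigma}$, and so $S\le Cv_2\sqrt{1+\sigma}\,e^{-\sigma}$. For a small fixed $v_2$ this improves the assumed bound, which therefore holds for all $\sigma\ge0$.

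Integrating (20) now gives, uniformly in the strip,

$$
\kappa=c(v)\sqrt\sigma\,\big(1+O(e^{-\sigma/4})\big),\qquad r_vp=\frac{c(v)}{\sqrt2}\Big(\sigma-\tfrac12\log\sigma+O(1)\Big),
$$

with $c(v)$ between two positive constants. The logarithm comes from the factor $h$ in $r_v=\kappa h$. Hence

$$
hp^2=\frac{(r_vp)^2}{\kappa^2h}=\tfrac12\sigma-\tfrac12\log\sigma+O(1).
$$

The shell $v_2/2\le v\le v_2$ has $\delta$ comparable to $\sqrt\sigma\,e^{-\sigma}$. So $L=\sigma-\frac12\log\sigma+O(1)$, and $\mathcal A=\frac12L-\frac14\log L+O(1)$. As $\sigma\to\infty$, $\delta$ passes continuously through all small values. This proves (VI).

The resulting picture is as follows.

In six or more dimensions, one sphere with $|p|>V_n(\mu)$ is enough. The ingoing ray through it meets trapped surfaces, unless an earlier naked singularity cuts it off. Nothing is assumed about the width of the pulse, its energy or the interior, and no point of the curve $V_n$ can be lowered. In six dimensions $|p|\ge\frac32$ always suffices. Even equality $|p|=V_n(\mu)>0$ rules out dispersal. On a free ray, (II) and (8) would then force $\Phi\equiv0$ and $q^2=z(K)$ from that point on. Thus $K\to K_*>0$ as $r\to0$, which is impossible at a regular centre.

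In five dimensions a sharp front entering flat space collapses when $|p|>1$, whatever its profile. For a general interior no bound on $p$ alone suffices, because outgoing radiation spread over many scales can cancel the ingoing wave. The threshold for a thin shell is

$$
\mathcal A_*(\delta)=\tfrac12\log\frac1\delta-\tfrac14\log\log\frac1\delta+O(1).
$$

The same thresholds hold for black branes. Replace (1) by $(\det H)^{-1/n}g+H_{ij}dw^idw^j$, where $g$ is the metric in brackets and $H(u,v)$ is a metric on a torus. Then $\phi$ becomes a wave map, and $p^2,q^2$ become squared norms. The proofs of (II) and (III) use the equation for $p$ only through $\partial_t|p|\ge(\beta+K)|p|-\frac n2|q|$, which remains true. The examples extend by taking products with circles.

Several questions remain. We have not optimised the constant in (14), so it improves on [6] only for very thin shells, and the exact threshold at finite $\delta$ is unknown. The thresholds are optimal for the information they use, but waves below them may still collapse. We have not excluded earlier naked singularities, although for the reduced five-dimensional problem they are known to be non-generic among data of bounded variation [13]. Finally, all our solutions are invariant along the circle. The later evolution without that symmetry is subject to the Gregory–Laflamme instability [14] and needs other methods.
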